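# A short proof of the hypergraph Cheeger inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Louis introduced a nonlinear Laplacian for hypergraphs. His main theorem, with the tie-breaking corrected by Chan, Louis, Tang and Zhang, says that this operator has a second eigenvalue $\gamma_2$ and that $\gamma_2/2\le\phi_H\le\sqrt{2\gamma_2}$. Known proofs obtain the eigenvector from a diffusion process or from nonsmooth analysis. We obtain it from the pigeonhole principle and the expansion of one quadratic form. The complete proof takes less than a page and uses no outside result. We also give a short proof of Louis's small-set and multiway inequalities, with a better bound.

## 1. The theorem

Let $H=(V,E,w)$ be a hypergraph on $n\ge2$ vertices, with positive weights $w_e$ and positive degrees $d_v=\sum_{e\ni v}w_e$. Write $\operatorname{vol}S=\sum_{v\in S}d_v$, and let $\partial S$ be the set of hyperedges that meet both $S$ and $V\setminus S$. Define
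$$
\phi(S)=\frac{w(\partial S)}{\min\{\operatorname{vol}S,\operatorname{vol}(V\setminus S)\}},\qquad \phi_H=\min_{\emptyset\ne S\subsetneq V}\phi(S).
$$
On $\mathbb R^V$ we use the inner product $\langle f,g\rangle=\sum_v d_vf(v)g(v)$ and its norm. Put
$$
\Delta_ef=\max_{v\in e}f(v)-\min_{v\in e}f(v),\qquad Q(f)=\sum_e w_e(\Delta_ef)^2 .
$$

A *selection* $G$ chooses an ordered pair $(u_e,v_e)\in e\times e$ for every hyperedge. It is a weighted graph, and its Laplacian $L_G$ is the self-adjoint linear map given by
$$
\langle L_Gf,g\rangle=\sum_e w_e\,\bigl(f(u_e)-f(v_e)\bigr)\bigl(g(u_e)-g(v_e)\bigr).\tag{1}
$$
We say that $G$ *fits* $f$ if, in every $e$, the vertex $u_e$ maximizes $f$ and the vertex $v_e$ minimizes $f$.

Louis's Laplacian [Lou] sends $f$ to $L_Gf$, where $G$ fits $f$. When there are ties, the weight $w_e$ may be shared among the tied pairs. The possible outcomes form the polytope
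$$
P(f)=\operatorname{conv}\{L_Gf:\ G\text{ fits }f\}.
$$
The **hypergraph Laplacian** is
$$
Lf=\text{the point of }P(f)\text{ nearest to the origin}.
$$
This is the operator of the journal version [CLTZ], in the minimum-norm form used in [ACDOT]. Section 3 checks that the definitions agree. It also shows why the tie rules of the 2014 preprint had to be corrected.

**Theorem 1** ([Lou, Theorems 2.6 and 2.14], [CLTZ]). *The operator $L$ has an eigenvector orthogonal to $\mathbf 1$. The least eigenvalue of such an eigenvector is*
$$
\gamma_2=\min\{Q(f):\ f\perp\mathbf 1,\ \|f\|=1\},
$$
*and every minimizer is an eigenvector. Moreover,*
$$
\frac{\gamma_2}{2}\le\phi_H\le\sqrt{2\gamma_2}.
$$

### Previous proofs

The difficulty beyond the graph case is that $L$ is nonlinear and discontinuous, so the spectral theorem does not supply an eigenvector. Three approaches are known.

1. **Diffusion.** Louis argues that the Rayleigh quotient decreases along $\dot f=-Lf$. Chan, Louis, Tang and Zhang [CLTZ] repair this argument, resolving ties by a recursive densest-subset procedure. Existence of the diffusion is proved in [CTWZ, IMTY]. Yoshida [Yos] extends the method to submodular transformations, with the upper bound $2\sqrt{\gamma_2}$.

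2. **Nonsmooth critical points.** Li and Milenkovic [LM] treat the set-valued operator $P$ through the critical point theory of locally Lipschitz functions. They obtain the constants of Theorem 1.

3. **Convex analysis.** The shortest route I know combines three facts. At a minimizer, $\gamma_2f$ is a subgradient of $Q/2$ (see [HL, BB]). The sum, chain and maximum rules for subdifferentials show that every subgradient lies in $P(f)$. Finally, a subgradient parallel to $f$ has minimum norm (see [BBCN]).

### What is new

The simplification is Step 1 below. We test minimality in the single direction $-Lf$. By pigeonhole, one ordinary graph computes $Q$ both at $f$ and at arbitrarily close points in that direction. Expanding the quadratic form of that graph gives $Lf=\gamma_2f$.

This one computation replaces the diffusion, the critical point theory, and all three steps of the convex route. It uses no subgradients, and it does not use the convexity of $Q$. Steps 2 and 3 are the classical graph arguments [Alo, Chu], and I claim no novelty for them.

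Section 2 is the entire proof of Theorem 1. Section 3 includes a correct form of Louis's theorem on eigenvectors in subspaces. Section 4 strengthens his higher-order inequalities.

## 2. Proof of Theorem 1

Write $f^+=\max(f,0)$. Every $z\in P(f)$ satisfies
$$
\langle z,\mathbf 1\rangle=0,\qquad \langle z,f\rangle=Q(f),\qquad \langle z,f^+\rangle\ge Q(f^+).\tag{2}
$$
Indeed, it suffices to check $z=L_Gf$ with $G$ fitting $f$. By (1), the three inner products are then $0$, $Q(f)$ and $\sum_e w_e(\Delta_ef)(\Delta_ef^+)$, and $\Delta_ef\ge\Delta_ef^+$. Also
$$
\langle z,Lf\rangle\ge\|Lf\|^2\qquad\text{for all }z\in P(f),\tag{3}
$$
because $\|Lf+s(z-Lf)\|^2$ is minimized over $s\in[0,1]$ at $s=0$.

By compactness, $Q$ attains a minimum $\gamma$ on the unit vectors orthogonal to $\mathbf 1$. Let $f$ be any minimizer.

**Step 1: $Lf=\gamma f$.** Put $y=Lf$ and $f_t=f-ty$. By (2), $f_t\perp\mathbf 1$ and $\langle y,f\rangle=\gamma$.

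There are finitely many selections, so a single $G$ fits $f_t$ for a sequence of values $t\downarrow0$. Passing to the limit, $G$ also fits $f$. Along this sequence,
$$
0\le Q(f_t)-\gamma\|f_t\|^2=\langle L_Gf_t,f_t\rangle-\gamma\|f_t\|^2
=2t\bigl(\gamma^2-\langle L_Gf,y\rangle\bigr)+O(t^2).
$$
Hence $\gamma^2\ge\langle L_Gf,y\rangle\ge\|y\|^2$, by (3). Therefore
$$
\|y-\gamma f\|^2=\|y\|^2-\gamma^2\le0,
$$
so $Lf=\gamma f$.

Conversely, if $Lg=\lambda g$ with $0\ne g\perp\mathbf 1$, then (2) gives $\lambda=Q(g)/\|g\|^2\ge\gamma$. Thus $\gamma=\gamma_2$ is the least such eigenvalue.

**Step 2: $\gamma\le2\phi_H$.** Let $S$ attain $\phi_H$, with $p=\operatorname{vol}S/\operatorname{vol}V\le\frac12$. The function $g=\mathbf 1_S-p\mathbf 1$ is orthogonal to $\mathbf 1$, so
$$
\gamma\le\frac{Q(g)}{\|g\|^2}=\frac{w(\partial S)}{(1-p)\operatorname{vol}S}\le2\phi_H .
$$

**Step 3: $\phi_H\le\sqrt{2\gamma}$.** Since $-f$ is also a minimizer, we may assume that $\{f>0\}$ has at most half the total volume. Let $h=f^+$, which is nonzero because $f\perp\mathbf 1$. By (2) and Step 1,
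$$
Q(h)\le\langle Lf,h\rangle=\gamma\|h\|^2 .
$$
Let $a_e$ and $b_e$ be the maximum and minimum of $h$ on $e$. The set $S_t=\{h^2>t\}$ cuts $e$ exactly when $b_e^2\le t<a_e^2$. Singleton edges are never cut, and every other edge satisfies $(a_e+b_e)^2\le2\sum_{v\in e}h(v)^2$. By Cauchy–Schwarz,
$$
\begin{aligned}
\phi_H\|h\|^2=\phi_H\int_0^\infty\operatorname{vol}S_t\,dt
&\le\int_0^\infty w(\partial S_t)\,dt
=\sum_{|e|\ge2}w_e(a_e-b_e)(a_e+b_e)\\
&\le\sqrt{Q(h)\cdot2\|h\|^2}\le\sqrt{2\gamma}\,\|h\|^2 .\qquad\blacksquare
\end{aligned}
$$

## 3. Remarks on the statement

Nothing in this section is used in the proof above.

**The operator is that of [CLTZ].** There the value $y$ of the Laplacian at $f$ comes from a flow of rate $w_e\Delta_ef$ in each $e$, directed from maximizers to minimizers. This says that $y\in P(f)$.

In addition, the vertices carrying flow must remain extreme, to first order, as $f$ moves in the direction $-y$. So flow leaves only those maximizers where $y$ is least, and enters only those minimizers where $y$ is greatest. Thus $y$ is an average of vectors $L_Gf$ for which $G$ minimizes
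$$
\langle L_Gf,y\rangle=\sum_e w_e(\Delta_ef)\bigl(y(u_e)-y(v_e)\bigr)
$$
among the selections that fit $f$. It follows that $\|y\|^2\le\langle z,y\rangle\le\|z\|\|y\|$ for all $z\in P(f)$. Hence $y=Lf$.

**The original tie rules make the theorem false.** The 2014 preprint either picks one tied pair [Lou, Definition 2.1] or splits the weight evenly [Lou, Remark 4.2]. It was observed in [CLTZ] that neither rule defines a consistent diffusion. The following example shows that the inequality itself fails.

Take four vertices and the hyperedge $V$ with weight $1$. Add singleton edges so that the degrees are distinct numbers in $(1,2)$. Then $\phi_H<\frac12$.

Let $f\perp\mathbf 1$ be an eigenvector under either rule. Its eigenvalue $\lambda=Q(f)/\|f\|^2$ is positive. Under even splitting, $\lambda d_uf(u)$ is the same for all maximizers $u$, so the maximizer is unique. The minimizer is unique for the same reason. Under both rules, therefore, all the weight of $V$ lies on one pair $(u,v)$, and
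$$
\lambda f(u)=\frac{f(u)-f(v)}{d_u},\qquad \lambda f(v)=-\frac{f(u)-f(v)}{d_v}.
$$
Subtracting gives $\lambda=1/d_u+1/d_v>1>2\phi_H$.

**The other formulations follow.** Suppose that $\lambda f\in P(f)$. By (2), $z-\lambda f\perp f$ for every $z\in P(f)$, so $Lf=\lambda f$ by Pythagoras (compare [BBCN]). Thus an eigenvector under any tie rule is an eigenvector of $L$.

Consequently Theorem 1 also holds for the set-valued operator of [LM, Yos]. The bound $\phi_H\le\sqrt{2\lambda}$ holds for every eigenvector orthogonal to $\mathbf 1$ under every tie rule, including the original ones. The inequality for the minimum Rayleigh quotient, which is the form treated in [Lou, Section 5], does not involve ties at all.

**Eigenvectors in subspaces.** Let $\Pi$ be the orthogonal projection onto a nonzero subspace $U$. Louis [Lou, Theorem 4.6] asserted that the minimum of $Q$ on the unit sphere of $U$ is an eigenvalue of $\Pi L$. A counterexample is given in [CLTZ].

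The assertion becomes true if ties are broken *after* projecting. Let $L_Uf$ be the shortest vector in $\Pi P(f)$. For $f\in U$, the vector $y=L_Uf$ lies in $U$ and satisfies $\langle y,f\rangle=Q(f)$. Moreover, $\langle z,y\rangle=\langle\Pi z,y\rangle\ge\|y\|^2$ for all $z\in P(f)$. Step 1 uses only these facts. So every minimizer $f$ on the unit sphere of $U$ satisfies $L_Uf=Q(f)f$.

## 4. The higher-order inequalities

Let $f_1$ be a constant unit vector. For $i\ge2$, let $f_i$ be any minimizer of $Q$ among the unit vectors orthogonal to $f_1,\dots,f_{i-1}$. Put $\gamma_i=Q(f_i)$, as in [Lou, Proposition 2.9]. This sequence is nondecreasing. Let $r$ be the largest size of a hyperedge.

**Theorem 2.** *There is an absolute constant $C$ such that, for $2\le k\le n$, there are at least $k/24$ disjoint nonempty sets $S$ with*
$$
\phi(S)\le C\sqrt{\min\{r,k\}\,\log k\cdot\gamma_k}.
$$
*In particular, one of them has at most $24n/k$ vertices. Conversely, among any $k$ disjoint nonempty sets, one has $\phi(S)\ge\gamma_k/2$.*

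For one small set, Louis [Lou, Theorem 6.1] has the factor
$$
\min\{\sqrt{r\log k},\ k\log k\log\log k\sqrt{\log r}\}
$$
in front of $\sqrt{\gamma_k}$. For $\Omega(k)$ sets he sketches a proof with $k^2$ in place of the leading $k$, and [CLTZ] proves a version with $k^{5/2}$. These arguments use orthogonal separators. Lau, Tung and Wang [LTW] prove related bounds for a different parameter, the reweighted eigenvalue. Theorem 2 implies both of Louis's statements, and its factor is at most $\sqrt{k\log k}$ for every $r$. For graphs it is the bound of [LRTV, LOT].

Assigning each vertex to the best of $k$ Gaussian directions, followed by a second-moment estimate, comes from [LRTV]. Here we weight each vertex by its winning margin. This makes the rounding Lipschitz, so the degrees can pay for a sum over all the vertices of a hyperedge.

Below, $|x|$ and $x\cdot y$ are the Euclidean norm and inner product. We use two textbook facts about standard Gaussian vectors $Z,Z'$ in $\mathbb R^k$.

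- $\mathbb E\max_j|Z_j|\le\sqrt{2\ln(2k)}$.
- Suppose that $Z,Z'$ are jointly Gaussian with $\mathbb E Z_iZ'_j=c\,\mathbf 1_{i=j}$, and that $\psi$ is bounded and even. Then
$$
\operatorname{Cov}(\psi(Z),\psi(Z'))\le c^2\operatorname{Var}\psi(Z).\tag{4}
$$
Indeed, the covariance is $\sum_{j\ge1}c^j\,\mathbb E\psi_j(Z)^2$, where $\psi_j$ is the Hermite component of degree $j$ [OD, §11.2], and the odd components vanish.

Let $\xi_1,\dots,\xi_k$ be independent standard Gaussian vectors in $\mathbb R^k$. Define $m:\mathbb R^k\to\mathbb R^k$ by
$$
m_i(x)=\Bigl(|\xi_i\cdot x|-\max_{j\ne i}|\xi_j\cdot x|\Bigr)^+ .
$$
At most one coordinate of $m(x)$ is nonzero. Put $\delta=(8\ln(2k))^{-1/2}$.

**Lemma 3.**

(a) *The probability $\mu=\Pr[\,|m(x)|\ge\delta\,]$ is the same for all unit vectors $x$, and $\mu\ge\frac12$.*

(b) *For all $x,y$, we have $\mathbb E|m(x)-m(y)|^2\le2|x-y|^2$.*

*Proof.* For a unit vector $x$, the variables $Z_j=\xi_j\cdot x$ are independent standard normals. Let $M=\max_j|Z_j|$ and $M'=\max_{j\ge2}|Z_j|$. For $s>0$, symmetry and a shift of $Z_1$ by $s$ give
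$$
\Pr[\,|m(x)|\ge s\,]=2k\Pr[Z_1\ge M'+s]
=2k\,\mathbb E\bigl[\mathbf 1_{Z_1\ge M'}\,e^{-sZ_1-s^2/2}\bigr]
=e^{-s^2/2}\,\mathbb Ee^{-sM}.
$$
By Jensen's inequality, $\mu\ge e^{-\delta^2/2-\delta\mathbb EM}\ge e^{-0.55}>\frac12$. This proves (a). The same identity gives
$$
\mathbb E|m(x)|^2\le\int_0^\infty2se^{-s^2/2}\,ds=2.
$$

For (b), fix $z\ne0$ and put $\hat z=z/|z|$. Almost surely the numbers $|\xi_j\cdot z|$ are distinct and nonzero. Near $z$, the only nonzero coordinate of $m$ is then a linear function with gradient $b=\pm\xi_i\pm\xi_j$, where $i\ne j$.

The indices and signs depend only on the components of $\xi_1,\dots,\xi_k$ along $z$. So the component of $b$ in $z^\perp$ is a centered Gaussian with covariance $2I$, independent of $b\cdot\hat z=|m(\hat z)|$. Hence the derivative of $m$ at $z$ in a direction $u$ has expected squared length $\mathbb E(b\cdot u)^2\le2|u|^2$.

For each outcome, $m$ is Lipschitz. Integrating its derivative along the segment from $y$ to $x$, and applying Cauchy–Schwarz and Fubini, gives (b). $\blacksquare$

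*Proof of Theorem 2.* Put $\rho=\min\{r,k\}$, $x_v=(f_1(v),\dots,f_k(v))$ and $\ell_e=\max_{u,v\in e}|x_u-x_v|$. The $f_i$ are orthonormal and $\ell_e^2\le\sum_i(\Delta_ef_i)^2$. Therefore
$$
\sum_vd_v|x_v|^2=k,\qquad \sum_{u,v}d_ud_v(x_u\cdot x_v)^2=k,\qquad \sum_ew_e\ell_e^2\le k\gamma_k.\tag{5}
$$
Let $F(v)=|x_v|\,m(x_v)$. Its coordinates $F_1,\dots,F_k$ are nonnegative functions with disjoint supports. Define
$$
T_i=\sum_ew_e\Delta_eF_i=\int_0^\infty w(\partial\{F_i>t\})\,dt,\qquad
N_i=\sum_vd_vF_i(v)=\int_0^\infty\operatorname{vol}\{F_i>t\}\,dt .
$$

**Bounding $T_i$.** Fix $e$, and let $o\in e$ minimize $|x_o|$. For $v\in e$,
$$
F(v)-F(o)=|x_v|\bigl(m(x_v)-m(x_o)\bigr)+\bigl(|x_v|-|x_o|\bigr)m(x_o).
$$
Lemma 3(b) and $m(0)=0$ give $\mathbb E|F(v)-F(o)|^2\le8\ell_e^2|x_v|^2$. At most $\rho$ of the $F_i$ are nonzero on $e$, so
$$
\Bigl(\sum_i\Delta_eF_i\Bigr)^2\le\rho\sum_i(\Delta_eF_i)^2\le2\rho\sum_{v\in e}|F(v)-F(o)|^2 .
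$$
By Jensen's inequality, Cauchy–Schwarz and (5),
$$
\mathbb E\sum_iT_i\le4\sqrt\rho\,\sum_ew_e\ell_e\Bigl(\sum_{v\in e}|x_v|^2\Bigr)^{1/2}\le4k\sqrt{\rho\gamma_k}.
$$
By symmetry and Markov's inequality, $\Pr[T_i>64\sqrt{\rho\gamma_k}]\le\frac1{16}$ for each $i$.

**Bounding $N_i$.** Fix $i$, and omit the vertices with $x_v=0$. Let $I_v$ be the indicator of the event $m_i(\hat x_v)\ge\delta$, which has probability $\mu/k$. Put $W=\sum_vd_v|x_v|^2I_v$. Then $N_i\ge\delta W$ and $\mathbb EW=\mu$.

Each $I_v$ is the same even function of the Gaussian vector $(\xi_j\cdot\hat x_v)_{j\le k}$. By (4) and (5),
$$
\operatorname{Var}W\le\frac\mu k\sum_{u,v}d_ud_v(x_u\cdot x_v)^2=\mu .
$$
The Paley–Zygmund inequality now gives
$$
\Pr[N_i\ge\delta/8]\ge\Pr[W\ge\mu/4]\ge\frac9{16}\cdot\frac{\mu^2}{\mu^2+\mu}\ge\frac3{16}.
$$

**Choosing the sets.** Each index satisfies both bounds with probability at least $\frac18$. So in some outcome at least $k/8$ indices do. For each such $i$, some nonempty level set $S$ of $F_i$ has
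$$
\frac{w(\partial S)}{\operatorname{vol}S}\le\frac{T_i}{N_i}\le512\sqrt{8\rho\gamma_k\ln(2k)}.
$$
These sets are disjoint, so at most one has more than half the total volume. If $k\ge12$, discarding it leaves at least $k/8-1\ge k/24$ sets. If $k<12$, one set suffices, and Theorem 1 provides it.

**The converse.** Given disjoint nonempty sets $S_1,\dots,S_k$, choose a nonzero $f=\sum_ic_i\mathbf 1_{S_i}$ orthogonal to $f_1,\dots,f_{k-1}$. Every hyperedge satisfies $(\Delta_ef)^2\le2\sum_{i:\,e\in\partial S_i}c_i^2$. Hence
$$
\gamma_k\|f\|^2\le Q(f)\le2\sum_ic_i^2\,w(\partial S_i)\le2\max_i\phi(S_i)\,\|f\|^2 .\qquad\blacksquare
$$

The exponent $\frac12$ of $k$ cannot be lowered in a bound independent of $r$. Take a single hyperedge of weight $1$ on $n=2^j$ vertices. For $f\perp\mathbf 1$ we have $\|f\|^2\le nQ(f)/4$, with equality for $\pm1$ vectors. So the normalized rows of the Sylvester–Hadamard matrix are successive minimizers, and $\gamma_k=4/n$ for all $k\ge2$. For $k=n-1$, every proper nonempty set of at most $24n/k$ vertices has $\phi(S)\ge\frac1{48}=\Omega(\sqrt{k\gamma_k})$.
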